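# Distribution-free estimation of Bures–Wasserstein and Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to learn a barycenter when no regularity is assumed. Consider covariance operators on a Hilbert space of any dimension $d\le\infty$, under a first moment condition alone. We show that the barycenter of $n$ observations and $\sqrt n$ copies of their arithmetic mean attains, in expectation, the minimal Fréchet variance up to a factor $(1+6/\sqrt n)^2$. The order $n^{-1/2}$ is optimal. The usual empirical barycenter has no such guarantee: it is uniformly consistent if and only if $\log d=o(n)$. For 2-Wasserstein barycenters of arbitrary measures on the unit ball of $\mathbb R^d$, $d\ge2$, the minimax excess variance is of order $\min(1,\sqrt{d/n})$, whereas empirical barycenters obey no bound of the form $d^An^{-a}$.

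**Keywords:** Bures–Wasserstein barycenter, Wasserstein barycenter, oracle inequality, minimax rate, high dimension.

## 1. Introduction

Covariance matrices, covariance operators of random functions and quantum states are all positive operators of finite trace. Let $\mathbb H_+(d)$ be the set of such operators on a real or complex separable Hilbert space of dimension $d\le\infty$. The Bures–Wasserstein distance is given by
$$d_{BW}^2(Q,S)=\operatorname{tr}Q+\operatorname{tr}S-2F(Q,S),\qquad F(Q,S)=\operatorname{tr}\big(Q^{1/2}SQ^{1/2}\big)^{1/2}.$$
It is the 2-Wasserstein distance between the centred Gaussian laws with covariances $Q$ and $S$.

Let $S,S_1,S_2,\dots$ be i.i.d. with law $\mathbb P$ on $\mathbb H_+(d)$. Our only standing assumption is the one needed to pose the problem.

**Assumption 1.** $\mathbb E\operatorname{tr}S<\infty$.

The population and empirical Fréchet variances are
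$$\mathcal V(Q)=\mathbb E\,d_{BW}^2(Q,S),\qquad \mathcal V_n(Q)=\frac1n\sum_{i=1}^n d_{BW}^2(Q,S_i).$$
Their minimizers $Q_*$ and $Q_n$ are the population and empirical barycenters. We put $\mathcal V_*=\inf\mathcal V$.

Kroshnin, Spokoiny and Suvorikova (2019) proved a central limit theorem and a concentration inequality for $Q_n$. The latter requires $n\ge c_Q^2d^2$, where $c_Q$ involves the inverse Hessian of $\mathcal V$ at $Q_*$. Later work removed the dimension at the price of spectral bounds on the data or on the transport maps (see Section 3.1). Such bounds are restrictive. Covariance operators have eigenvalues tending to zero, and sample covariances and quantum states are often of low rank.

This raises two questions. Can a barycenter be learned at a dimension-free rate with no such condition? If so, does the empirical barycenter achieve this? We show that the answers are yes and no.

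Without further conditions a barycenter is not even unique: two orthogonal rank-one projectors have infinitely many. We therefore measure the error by the *excess variance* $\mathcal V(Q)-\mathcal V_*$. Upper bounds on it become bounds on the distance whenever $\mathcal V(Q)-\mathcal V_*\ge\kappa\, d_{BW}^2(Q,Q_*)$. By Lemma A.1, the lower bounds of Section 2 also hold for $d_{BW}^2(Q,Q_*)$.

### 1.1. Contribution of the present study

**A universal oracle inequality.** We introduce an estimator $\widehat Q_n$, with no tuning parameter, such that
$$\mathbb E\,\mathcal V(\widehat Q_n)\le\Big(1+\frac6{\sqrt n}\Big)^2\mathcal V_*$$
for all $n$, all $d\le\infty$ and all $\mathbb P$ (Theorem 2.1). No estimator improves the order $n^{-1/2}$ uniformly in $d$ (Theorem 2.2).

**A threshold for the empirical barycenter.** For data of bounded trace, $Q_n$ is uniformly consistent exactly when $n/\log d\to\infty$ (Theorem 2.3). Below this threshold it fails even for positive definite data, for which it is unique.

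**General Wasserstein barycenters.** We find the minimax rate jointly in $n$ and $d$ (Theorem 3.1). We also show that empirical barycenters can miss it by more than any polynomial (Theorem 3.2).

For bounded data, the sample sizes needed to reach a small excess variance $\varepsilon$ are as follows.

| | Best estimator | Empirical barycenter |
|---|---|---|
| Bures–Wasserstein | $O(\varepsilon^{-2})$ for all $d$, sharp for large $d$ | $\asymp\log d$ for fixed $\varepsilon$ |
| Wasserstein, $d\ge2$ | $\asymp d/\varepsilon^2$ | not polynomial in $d$ and $1/\varepsilon$, for the worst minimizer |

Section 2 states the results for operators. Section 3 treats general measures, earlier work and quantum states. The proofs are in the appendices. Throughout, $\mathtt C$ and $c$ denote positive universal constants.

## 2. Results

### 2.1. The augmented barycenter

Let $\overline S_n=\frac1n\sum_iS_i$ and define
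$$\widehat Q_n=\operatorname*{argmin}_{Q\in\mathbb H_+(d)}\Big\{\sum_{i=1}^n d_{BW}^2(Q,S_i)+\sqrt n\;d_{BW}^2(Q,\overline S_n)\Big\}.\tag{2.1}$$
This is an ordinary weighted barycenter of $n+1$ operators. By Lemma A.3 it exists, is unique and depends continuously on the data, whatever their ranks.

The reason for adding the arithmetic mean is that a barycenter always lies below it in the operator order. The optimal map from $\widehat Q_n$ to $\overline S_n$ is therefore an expansion. This makes the objective grow quadratically in $d_{BW}$ around its minimizer, with a constant that does not depend on the data.

### 2.2. Oracle inequality and concentration for $\widehat Q_n$

The main result rests on a deterministic bound for leave-one-out errors.

**Theorem 2.1 (Oracle inequality).** *Let $d\le\infty$ and $n\ge1$.*

*(A) Let $S_1,\dots,S_{n+1}\in\mathbb H_+(d)$ be arbitrary, and let $\widehat Q^{(i)}$ be the estimator (2.1) computed without $S_i$. For every $Q\in\mathbb H_+(d)$,*
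$$\sum_{i=1}^{n+1}d_{BW}^2(\widehat Q^{(i)},S_i)\le\Big(1+\frac6{\sqrt n}\Big)^2\sum_{i=1}^{n+1}d_{BW}^2(Q,S_i).$$

*(B) Under Assumption 1,*
$$\mathcal V_*\le\mathbb E\,\mathcal V(\widehat Q_n)\le\Big(1+\frac6{\sqrt n}\Big)^2\,\mathbb E\inf_Q\mathcal V_{n+1}(Q)\le\Big(1+\frac6{\sqrt n}\Big)^2\mathcal V_*.$$

Part (B) also shows that the usual empirical Fréchet variance $\inf\mathcal V_n$ has relative bias $O(n^{-1/2})$, uniformly over all laws and dimensions.

**Corollary 2.1 (Concentration).** *Let $\operatorname{tr}S\le1$ a.s. and $t\ge1$. With probability at least $1-2e^{-t}$,*
$$\mathcal V(\widehat Q_n)-\mathcal V_*\le \frac{\mathtt C\,t\log(2n)}{\sqrt n}.$$

### 2.3. Optimality

Let $\mathcal P_d$ be the set of laws on $\{S\in\mathbb H_+(d):\operatorname{tr}S\le1\}$.

**Theorem 2.2 (Lower bound).** *Let $2\le d\le\infty$. Every estimator $\widetilde Q_n$ satisfies*
$$\sup_{\mathbb P\in\mathcal P_d}\big(\mathbb E\,\mathcal V(\widetilde Q_n)-\mathcal V_*\big)\ge\frac{\min(\log_2d,\sqrt n)}{400\,n}.$$

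Since $\mathcal V_*\le1$ on $\mathcal P_d$, the minimax rate in infinite dimension is exactly $n^{-1/2}$. For commuting data the problem reduces to averaging $S^{1/2}$ in a Hilbert space, and the rate is $1/n$. The slower rate is thus caused by non-commutativity.

### 2.4. Behaviour of $Q_n$ in high dimension

**Theorem 2.3 (Logarithmic threshold).** *Let $d<\infty$.*

*(A) For every $\mathbb P\in\mathcal P_d$ and every measurable choice of $Q_n$,*
$$\mathbb E\,\mathcal V(Q_n)-\mathcal V_*\le\mathtt C\Big(\frac{\log (2d)}{n}\Big)^{1/6}.$$

*(B) If $d\ge2^n$, there is a law $\mathbb P\in\mathcal P_d$, supported on finitely many positive definite matrices, whose unique empirical barycenter satisfies $\mathbb E\,\mathcal V(Q_n)-\mathcal V_*\ge1/600$. More generally, for every $\alpha>0$ there is $c(\alpha)>0$ such that this holds with $c(\alpha)$ in place of $1/600$ whenever $\log d\ge\alpha n$.*

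So the worst-case excess variance of $Q_n$ tends to zero as $n\to\infty$ if and only if $\log d=o(n)$. In infinite dimension $Q_n$ has no uniform rate. We do not claim that the exponent $1/6$ is optimal.

## 3. Connection to other problems

### 3.1. Connection to Wasserstein barycenters

Let $\nu,\nu_1,\dots,\nu_n$ be i.i.d. random probability measures on the unit ball of $\mathbb R^d$, and let $\mathcal W_d$ be the set of all laws of such a random measure. In this section and in Appendix C,
$$\mathcal V(\mu)=\mathbb E\,W_2^2(\mu,\nu),\qquad\mathcal V_n(\mu)=\frac1n\sum_iW_2^2(\mu,\nu_i),\qquad\mathcal V_*=\inf\mathcal V.$$
The minimizers are the barycenters of Agueh and Carlier (2011). For $d=1$, averaging quantile functions gives the rate $1/n$.

**Theorem 3.1 (Minimax rate).** *For all $d\ge2$ and $n\ge1$,*
$$c\min\Big(1,\sqrt{\frac dn}\Big)\le\inf_{\widetilde\mu_n}\sup_{\mathbb P\in\mathcal W_d}\big(\mathbb E\,\mathcal V(\widetilde\mu_n)-\mathcal V_*\big)\le\min\Big(1,50\sqrt{\frac dn}\Big),$$
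*where the infimum is over all estimators.*

**Theorem 3.2 (No polynomial bound for empirical barycenters).** *For infinitely many $d$ there are $n\ge d^{\,c\log d/\log\log d}$, a finitely supported $\mathbb P\in\mathcal W_d$, and a choice of exact minimizer $\mu_n$ of $\mathcal V_n$ such that*
$$\mathbb E\,\mathcal V(\mu_n)-\mathcal V_*\ge d^{-2}.$$

Along this sequence the error of $\mu_n$ is $n^{-o(1)}$, while the minimax error is $n^{-1/2+o(1)}$. Unlike Theorem 2.3(B), this result concerns one minimizer among several. We do not know whether it persists when the minimizer is unique.

**Earlier rates.** Ahidar-Coutrix, Le Gouic and Paris (2020) obtain rates from a variance inequality and a metric entropy bound. Le Gouic, Paris, Rigollet and Stromme (2023) prove the dimension-free rate $1/n$ when the potentials from the barycenter are $\alpha$-strongly convex and $\beta$-smooth with $\beta-\alpha<1$. Chewi et al. (2020) and Altschuler et al. (2021) analyse stochastic gradient descent for well-conditioned matrices.

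In infinite dimension, Santoro and Panaretos (2023) prove a law of large numbers, and a central limit theorem when all observations are comparable to one injective operator. Carlier, Delalande and Mérigot (2024) bound the $W_2$ error by $n^{-1/30}$ for densities bounded above and below on regular supports. Braverman et al. (2022) construct coresets whose size grows with $d$ and with the number of atoms. We know of no earlier rate for Bures–Wasserstein barycenters that is free of both the dimension and the law.

For measures on $N$ fixed points, Dvinskikh (2020) obtains the excess variance $\sqrt{\log N/n}$ by mirror descent. Applied on a net, this gives the upper bound of Theorem 3.1 up to a logarithm. The main novelty of that theorem is the matching lower bound.

**Borrowed ideas.** The passage from stability to risk bounds is classical (Bousquet and Elisseeff, 2002). Shalev-Shwartz et al. (2010) and Feldman (2016) showed, for specially designed convex losses, that empirical minimization can fail where regularization succeeds. The case $R'=R$ of Lemma A.2 combines the variance inequality of Chewi et al. (2020) with the order bound of Bhatia, Jain and Lim (2019). Multiscale entropy penalties appear in Bubeck et al. (2018). The random table in Appendix C.3 adapts the cryptographic protocols of Dvir and Gopi (2016) and of Liu, Vaikuntanathan and Wee (2017).

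### 3.2. Connection to quantum mechanics

Let $S$ be a random density operator, so that $\operatorname{tr}S=1$. The trace-constrained barycenter of Kroshnin, Spokoiny and Suvorikova maximizes the mean root fidelity $f(\rho)=\mathbb E\,F(\rho,S)$ over states $\rho$. Put $f_*=\sup f$.

We have $\min_{t\ge0}\mathcal V(t\rho)=1-f(\rho)^2$. Also $\widehat Q_n\neq0$, since the objective (2.1) decreases along $t\overline S_n$ for small $t$. Theorem 2.1 therefore shows that the state $\widehat\rho_n=\widehat Q_n/\operatorname{tr}\widehat Q_n$ satisfies
$$1-\mathbb E f(\widehat\rho_n)^2\le\Big(1+\frac6{\sqrt n}\Big)^2(1-f_*^2).$$
This holds for every ensemble of pure or mixed states, on any number of qubits.

## Appendix A. Proof of the oracle inequality

### A.1. Properties of $d_{BW}$

Write $\mathsf d=d_{BW}$, $\langle A,B\rangle=\operatorname{tr}AB$, and $C\bullet Q=C^{1/2}QC^{1/2}$ for $C\succ0$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. We use three known facts.

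**(F1)** (Bhatia, Jain and Lim, 2019.) For $d<\infty$ we have $F(XX^*,YY^*)=\|X^*Y\|_1$ and
$$\mathsf d(Q,S)=\min\{\|X-Y\|_F:XX^*=Q,\ YY^*=S\},$$
where one may fix $X=Q^{1/2}$. Hence $F(C^*QC,S)=F(Q,CSC^*)$ and $\mathsf d(C\bullet Q,C\bullet S)\le\|C\|^{1/2}\mathsf d(Q,S)$.

**(F2)** (Santoro and Panaretos, 2023, Lemma 1.) In every dimension,
$$\mathsf d^2(Q,S)\le\|Q-S\|_1\le(\sqrt{\operatorname{tr}Q}+\sqrt{\operatorname{tr}S})\,\mathsf d(Q,S).$$
In particular, the metric $\mathsf d$ is complete.

**(F3)** (Kroshnin, Spokoiny and Suvorikova, 2019, Theorem 2.1 and Appendix A.2.) Let $d<\infty$. Then $\mathsf d^2$ is convex in each argument. For $Q,S\succ0$ its gradient in $Q$ is $I-T_Q^S$, where $T_Q^S=Q^{-1/2}(Q^{1/2}SQ^{1/2})^{1/2}Q^{-1/2}$ solves $TQT=S$. A law on positive definite matrices that satisfies Assumption 1 has a unique barycenter $Q_*$. Moreover $Q_*\succ0$ and $\mathbb E\,T_{Q_*}^S=I$.

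By (F1), for every $C\succ0$,
$$\mathsf d^2(Q,S)=\langle I-C,Q\rangle+\langle I-C^{-1},S\rangle+\mathsf d^2(C\bullet Q,\;C^{-1}\bullet S).\tag{A.1}$$

The next lemma is known. We include a proof that covers singular data.

**Lemma A.1.** *Let $d<\infty$ and let $\mathbb P$ have finite support. Every barycenter $Q_*$ satisfies $Q_*\preceq\mathbb E S$, and $\mathcal V(Q)-\mathcal V_*\le\mathsf d^2(Q,Q_*)$ for all $Q$.*

*Proof.* Let $X=Q_*^{1/2}$, and choose $Y_S$ with $Y_SY_S^*=S$ and $\|X-Y_S\|_F=\mathsf d(Q_*,S)$. For every $Z$ we have $\mathcal V(ZZ^*)\le\mathbb E\|Z-Y_S\|_F^2$, with equality at $Z=X$. So $X$ minimizes the right-hand side, that is, $X=\mathbb EY_S$. This gives $XX^*\preceq\mathbb EY_SY_S^*$ and $\mathcal V(ZZ^*)\le\mathcal V_*+\|Z-X\|_F^2$. ∎

### A.2. Properties of the augmented barycenter

Given $S_1,\dots,S_N$ with arithmetic mean $R$, and a weight $w\ge1$, put
$$G(Q;R')=\sum_{j=1}^N\mathsf d^2(Q,S_j)+w\,\mathsf d^2(Q,R'),\qquad G(Q)=G(Q;R).$$
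Removing an observation changes $R$. The following lemma therefore controls $G$ in both arguments.

**Lemma A.2.** *Let $d<\infty$, let all $S_j\succ0$, and let $\widehat Q$ minimize $G$. For every $Q\in\mathbb H_+(d)$ there is $b\ge\mathsf d(Q,\widehat Q)$ such that, for all $R'\in\mathbb H_+(d)$,*
$$G(Q;R')-G(\widehat Q;R')\ge w\,b\,\big(b-2\,\mathsf d(R,R')\big).$$
*In particular,*
$$G(Q)-G(\widehat Q)\ge w\,\mathsf d^2(Q,\widehat Q).\tag{A.2}$$

*Proof.* The weighted arithmetic mean of $S_1,\dots,S_N,R$ is $R$. So $0\prec\widehat Q\preceq R$ by (F3) and Lemma A.1, and thus $\widehat Q^2\preceq\widehat Q^{1/2}R\widehat Q^{1/2}$. Since the square root is operator monotone, $T=T_{\widehat Q}^R\succeq I$.

By stationarity, the convex function $\sum_j\mathsf d^2(\cdot,S_j)$ has gradient $-w(I-T)$ at $\widehat Q$. Therefore
$$\sum_j\big[\mathsf d^2(Q,S_j)-\mathsf d^2(\widehat Q,S_j)\big]\ge-w\langle I-T,Q-\widehat Q\rangle.\tag{A.3}$$

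Let $M=T\bullet\widehat Q=T^{-1}\bullet R$, and set
$$b=\mathsf d(T\bullet Q,M),\qquad e=\mathsf d(M,T^{-1}\bullet R').$$
As $\|T^{-1}\|\le1$, (F1) gives $b\ge\mathsf d(Q,\widehat Q)$ and $e\le\mathsf d(R,R')$. By (A.1) with $C=T$ and the triangle inequality,
$$\mathsf d^2(Q,R')-\mathsf d^2(\widehat Q,R')\ge\langle I-T,Q-\widehat Q\rangle+(b-e)^2-e^2.$$
Multiply by $w$ and add (A.3). ∎

**Lemma A.3.** *For $d\le\infty$ and arbitrary $S_j\in\mathbb H_+(d)$, the function $G$ has a unique minimizer $\widehat Q$. It satisfies (A.2) and $\operatorname{tr}\widehat Q\le\operatorname{tr}R$, and it depends continuously on the data.*

*Proof.* Take finite-rank projectors $\Pi_k\uparrow I$ and put $S_j^k=\Pi_kS_j\Pi_k+\Pi_k/(k\operatorname{tr}\Pi_k)$. Then $S_j^k\to S_j$ in trace norm. So the corresponding functions $G^k$ converge to $G$ uniformly on sets of bounded trace.

Let $Q^k$ minimize $G^k$ among operators on the range of $\Pi_k$. By Lemma A.1, $\limsup\operatorname{tr}Q^k\le\operatorname{tr}R$. Operators on these ranges are dense in $\mathbb H_+(d)$, so $G(Q^k)\to\inf G$. For $l\ge k$, (A.2) gives
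$$w\,\mathsf d^2(Q^k,Q^l)\le G^l(Q^k)-G^l(Q^l)\longrightarrow0\quad\text{as }k\to\infty.$$
Thus $Q^k$ converges to some $\widehat Q$. Inequality (A.2) passes to the limit for a dense set of $Q$, and then for all $Q$. It implies uniqueness. For two data sets it gives $2w\,\mathsf d^2(\widehat Q,\widehat Q')\le(G-G')(\widehat Q')-(G-G')(\widehat Q)$, which implies continuity. ∎

### A.3. Proofs of Theorem 2.1 and Corollary 2.1

*Proof of Theorem 2.1.* (A) By the approximation in Lemma A.3, we may assume that $d<\infty$ and all $S_j\succ0$. Put $N=n+1$, $w=\sqrt n$ and $L=\sum_{j\le N}\mathsf d^2(Q,S_j)$. Let $\widehat Q$ minimize $G$ for all $N$ observations, and let $R_i$ be the arithmetic mean without $S_i$. Define
$$r_i=\mathsf d(\widehat Q,S_i),\qquad x_i=\mathsf d(\widehat Q,\widehat Q^{(i)}),\qquad e_i=\mathsf d(R,R_i).$$

Inequality (A.2) for the sample without $S_i$ gives
$$G(\widehat Q^{(i)};R_i)-G(\widehat Q;R_i)\le\mathsf d^2(\widehat Q^{(i)},S_i)-r_i^2-wx_i^2\le2r_ix_i.$$
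By Lemma A.2, the left-hand side is at least $wb(b-2e_i)$ for some $b\ge x_i$. Hence
$$x_i\le\frac{2r_i}w+2e_i,\qquad\mathsf d(\widehat Q^{(i)},S_i)\le\Big(1+\frac2w\Big)r_i+2e_i.\tag{A.4}$$

By convexity $\mathsf d^2(Q,R)\le L/N$, so $\sum_ir_i^2\le G(Q)\le(1+w/N)L$.

Since $R=(nR_i+S_i)/N$, convexity also gives
$$e_i^2\le\frac1N\mathsf d^2(S_i,R_i)\le\frac1{Nn}\sum_j\mathsf d^2(S_i,S_j).$$
Choose $Y_j$ with $Y_jY_j^*=S_j$ and $\|Y_j-Q^{1/2}\|_F=\mathsf d(Q,S_j)$. Then $\sum_{i,j}\mathsf d^2(S_i,S_j)\le\sum_{i,j}\|Y_i-Y_j\|_F^2\le2NL$. Therefore $\sum_ie_i^2\le2L/n$.

With $a=n^{-1/2}$, Minkowski's inequality in (A.4) yields
$$\Big(\sum_i\mathsf d^2(\widehat Q^{(i)},S_i)\Big)^{1/2}\le\Big[(1+2a)\Big(1+\frac{a}{2(1+a^2)}\Big)+2\sqrt2\,a\Big]\sqrt L\le(1+6a)\sqrt L.$$
The last step uses $1+2a\le2(1+a^2)$.

(B) Take the infimum over $Q$ in (A), and then expectations. Each term on the left has mean $\mathbb E\,\mathcal V(\widehat Q_n)$, because $S_i$ is independent of $\widehat Q^{(i)}$. Finally, $\mathbb E\inf\mathcal V_{n+1}\le\inf\mathbb E\,\mathcal V_{n+1}=\mathcal V_*$. ∎

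*Proof of Corollary 2.1.* Between operators of trace at most one, $\mathsf d^2\le2$. Two samples that differ in one entry are leave-one-out subsamples of a common sample. By (A.4), their estimators are within distance $8\sqrt2/\sqrt n$. Their losses at any $S$ thus differ by at most $\gamma=32/\sqrt n$.

For such a $\gamma$-stable estimator with loss bounded by $2$, Bousquet, Klochkov and Zhivotovskiy (2020, Section 3.2) prove that, with probability at least $1-e^{-t}$,
$$\mathcal V(\widehat Q_n)-\mathcal V_n(\widehat Q_n)\le\mathtt C\big(\gamma t\log(2n)+\sqrt{t/n}\big).$$
On each ray, $\mathcal V$ is minimized at trace at most one. So we can fix $Q$ with $\operatorname{tr}Q\le1$ and $\mathcal V(Q)\le\mathcal V_*+1/n$. By (2.1), $\mathcal V_n(\widehat Q_n)\le\mathcal V_n(Q)+2/\sqrt n$. Hoeffding's inequality for $\mathcal V_n(Q)$ completes the proof. ∎

## Appendix B. Optimality and the empirical barycenter

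### B.1. Proof of Theorem 2.2

Let $m=\lfloor\min(\log_2d,\sqrt n)\rfloor$ and $D=2^m$. The data will live on a $D$-dimensional subspace. Compressing an estimator to this subspace does not increase $\mathcal V$, so we may assume $d=D$.

In terms of the Pauli matrices, let $\gamma_k=\sigma_z^{\otimes(k-1)}\otimes\sigma_x\otimes I^{\otimes(m-k)}$ for $k\le m$. These matrices are real, symmetric and traceless. They anticommute and satisfy $\gamma_k^2=I$.

Put $\delta^2=m/(8n)$. For $\theta\in\{\pm1\}^m$, define $\mathbb P_\theta$ as follows. Draw $k$ uniformly, draw a sign $\epsilon$ with mean $\delta\theta_k$, and set $S=(I+\epsilon\gamma_k)/D$. Thus $S=2\Pi/D$ for a projector $\Pi$ of rank $D/2$.

Given $Q$, let $q=\operatorname{tr}Q$ and $z_k=\langle Q,\gamma_k\rangle/q$, with $z=0$ if $q=0$. The Cauchy–Schwarz inequality gives
$$F(Q,S)=\sqrt{2/D}\;\operatorname{tr}(\Pi Q\Pi)^{1/2}\le\sqrt{\langle\Pi,Q\rangle}=\sqrt{q(1+\epsilon z_k)/2}.$$
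If $|z|\le1$, the matrix $Q=q(I+\sum_lz_l\gamma_l)/D$ is positive semi-definite. It attains equality, because $\Pi\gamma_l\Pi=0$ for $l\ne k$.

Write $z_k=\sin2\alpha_k$ with $|\alpha_k|\le\pi/4$, so that $\sqrt{1+\epsilon z_k}=\cos\alpha_k+\epsilon\sin\alpha_k$. Minimizing over $q$, we get
$$\mathcal V(Q)\ge1-f(z)^2,\qquad f(z)=\frac1{\sqrt2\,m}\sum_k(\cos\alpha_k+\delta\theta_k\sin\alpha_k).$$

Each summand has maximum $\sqrt{1+\delta^2}$, attained at $z_k=2\delta\theta_k/(1+\delta^2)$. This point satisfies $|z|^2\le m^2/(2n)\le1$. Hence $\mathcal V_*=1-f_*^2$ with $f_*^2=(1+\delta^2)/2$. A summand with $\theta_kz_k\le0$ is at most $1$. Therefore
$$\mathcal V(Q)-\mathcal V_*\ge f_*\big(f_*-f(z)\big)\ge\frac{\delta^2}{6m}\,\#\{k:\theta_kz_k\le0\}.$$

If $\theta$ and $\theta'$ differ in one coordinate, the Kullback–Leibler divergence between the sample laws is $\frac nm\delta\log\frac{1+\delta}{1-\delta}\le4n\delta^2/m=\frac12$. Their total variation distance is then at most $\frac12$. For uniform $\theta$, every estimator thus has $\theta_kz_k\le0$ with probability at least $\frac14$. The average excess variance is at least $\delta^2/24=m/(192n)$. ∎

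### B.2. Proof of Theorem 2.3(A)

The idea is to compare the losses with quadratic forms, to which matrix concentration applies. For $C\succ0$ and Hermitian $\Delta$, define
$$\chi_C(\Delta)=\min\{\|W\|_F^2:\ \Delta=WC^{1/2}+C^{1/2}W^*\}.$$
This is a squared quotient norm. It is therefore a positive definite quadratic form, on a real space of dimension at most $d^2$.

**Lemma B.1.** *(i) If $\Delta=WZ^*+ZW^*$ and $ZZ^*\preceq C$, then $\chi_C(\Delta)\le\|W\|_F^2$.*

*(ii) If $0\preceq Q,Q'\preceq C$, then*
$$\chi_C(Q-Q')\le\mathsf d^2(Q,Q')\le2\sqrt{\operatorname{tr}C\cdot\chi_C(Q-Q')}.$$

*Proof.* For (i), write $Z=C^{1/2}U$ with $\|U\|\le1$, and use $WU^*$ in the definition. For the first bound in (ii), take optimal $X,Y$ in (F1) and apply (i) with $W=X-Y$ and $Z=(X+Y)/2$. The second follows from (F2) and $\|WC^{1/2}\|_1\le\|W\|_F\sqrt{\operatorname{tr}C}$. ∎

Since $\operatorname{tr}Q_n\le1$, the excess variance is at most $2$. So we may assume $K=(n/\log(2d))^{1/3}\ge1$. Let $S_1',\dots,S_n'$ be an independent copy of the sample. Write $\mathbb P_n$ and $\mathbb P_n'$ for averages over the two samples, and $\mathbb E_S$ for the average over a fresh $S$.

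**Truncated transport maps.** Let $S^\eta=S+\eta I/d$ with $\eta=1/(8K^2)$. Let $Q_0\succ0$ be the barycenter of the law of $S^\eta$, and let $T_S=T_{Q_0}^{S^\eta}$. Then $\mathbb E\,T_S=I$. Hence $\operatorname{tr}Q_0=\mathbb E\,F(Q_0,S^\eta)\le\sqrt{2\operatorname{tr}Q_0}$, so $\operatorname{tr}Q_0\le2$. Put
$$A_S=(T_S^{-1}+I/K)^{-1},\qquad M=\mathbb EA_S,\qquad\Gamma_S(Q)=\mathsf d^2(A_S\bullet Q,\;A_S^{-1}\bullet S).$$
We have $A_S\preceq KI$ and $0\preceq T_S-A_S\preceq T_S^2/K$. Therefore $M\preceq I$ and $\langle I-M,Q_0\rangle\le\mathbb E\operatorname{tr}S^\eta/K\le2/K$. By (F1) and (F2),
$$\Gamma_S(Q_0)\le2F(Q_0,S^\eta)-2F(Q_0,S)+\frac1K\le2\sqrt{2\eta}+\frac1K=\frac2K.$$

By (A.1), $\mathcal V$ differs by a constant from the nonnegative function $\langle I-M,\cdot\rangle+\mathbb E_S\Gamma_S$. Thus
$$\mathcal V(Q_n)-\mathcal V_*\le\langle I-M,Q_n\rangle+\mathbb E_S\Gamma_S(Q_n).\tag{B.1}$$
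Let $\zeta=\|\mathbb P_nA-M\|$. Applying (A.1) to $\mathcal V_n(Q_n)\le\mathcal V_n(Q_0)$ gives
$$\langle I-M,Q_n\rangle+\mathbb P_n\Gamma(Q_n)\le4/K+3\zeta.\tag{B.2}$$
Finally, let $g_S=\mathsf d^2(A_S\bullet Q_n,A_S\bullet Q_0)$. By the triangle inequality,
$$g_S\le2\Gamma_S(Q_n)+4/K,\qquad\Gamma_S(Q_n)\le2g_S+4/K.\tag{B.3}$$

**Quadratic forms.** Let $B=Q_0+\mathbb P_nS+\mathbb P_n'S$. Then $\operatorname{tr}B\le4$, and $Q_n,Q_0\preceq B$ by Lemma A.1. Define $q_S(\Delta)=\chi_{A_S\bullet B}(A_S\bullet\Delta)$.

If $W$ attains $\chi_B(\Delta)$, then Lemma B.1(i) with $Z=A_S^{1/2}B^{1/2}$ gives $q_S(\Delta)\le\langle A_S,WW^*\rangle$. Regard $q_S$ as a positive operator on the Euclidean space with squared norm $\chi_B$. We obtain
$$\|q_S\|\le K,\qquad\|\mathbb P_nq\|\le\|\mathbb P_nA\|,\qquad\|\mathbb P_n'q\|\le\|\mathbb P_n'A\|.$$

For fixed Hermitian $D\times D$ matrices $H_i$ and independent signs $\epsilon_i$,
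$$\mathbb E\Big\|\sum_i\epsilon_iH_i\Big\|\le\Big(2\log(2D)\,\Big\|\sum_iH_i^2\Big\|\Big)^{1/2}$$
(Tropp, 2015, Theorem 4.1.1). Swapping $S_i$ and $S_i'$ does not change $B$. We may therefore apply this bound, conditionally on the unordered pairs, to $H_i=q_{S_i}-q_{S_i'}$, which satisfies $H_i^2\preceq2K(q_{S_i}+q_{S_i'})$. The same argument applies to $A$. We get
$$\max\big(\mathbb E\zeta,\ \mathbb E\|\mathbb P_nq-\mathbb P_n'q\|\big)\le4\sqrt{\frac{K\log(2d)}n\,\mathbb E\|\mathbb P_nA\|}=\frac4K\sqrt{\mathbb E\|\mathbb P_nA\|}.$$
As $\|\mathbb P_nA\|\le1+\zeta$, this forces $\mathbb E\|\mathbb P_nA\|\le18$. Both expectations on the left are then at most $17/K$.

**Conclusion.** Let $\Delta=Q_n-Q_0$. Lemma B.1(ii) gives $\chi_B(\Delta)\le3$ and
$$q_S(\Delta)\le g_S\le2\sqrt{\langle A_S,B\rangle\,q_S(\Delta)}.$$
Using (B.2) and (B.3), we find $\mathbb E\,\mathbb P_n'q(\Delta)\le\mathbb E\,\mathbb P_ng+51/K\le\mathtt C/K$. Since $Q_n$ is independent of the second sample,
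$$\mathbb E\,\mathbb E_Sg_S=\mathbb E\,\mathbb P_n'g\le2\big(4\,\mathbb E\|\mathbb P_n'A\|\big)^{1/2}\big(\mathbb E\,\mathbb P_n'q(\Delta)\big)^{1/2}\le\mathtt CK^{-1/2}.$$
Together with (B.1)–(B.3), this proves the claim. ∎

### B.3. Proof of Theorem 2.3(B)

We first construct a bad minimizer for singular data. We then perturb the law so that the only minimizer is bad.

**The minimizers.** Fix $0<p\le\frac12$. Let $J\subset\{1,\dots,d\}$ contain each index independently with probability $p$. Let $S=\Pi_J/d$, where $\Pi_J$ is the coordinate projector.

For $M\succeq0$ we have $M_{xx}=\sum_y|(M^{1/2})_{xy}|^2$. So $\operatorname{tr}M^{1/2}\le\sum_x\sqrt{M_{xx}}$, with equality if and only if $M$ is diagonal.

Call $\sigma(x)=\{i\le n:x\in J_i\}$ the *pattern* of $x$, and let $p_x=|\sigma(x)|/n$. Then
$$\mathcal V_n(Q)\ge\sum_x\Big(\sqrt{Q_{xx}}-\frac{p_x}{\sqrt d}\Big)^2+\frac1d\sum_xp_x(1-p_x).$$
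Hence the empirical barycenters are exactly the matrices $Q_{xy}=p_xp_y\langle\xi_x,\xi_y\rangle/d$, where the $\xi_x$ are unit vectors that are orthogonal for distinct indices with intersecting patterns. In the same way, $\mathcal V_*=p(1-p)$.

**A bad minimizer.** Among these matrices, maximize $\operatorname{Re}Q_{xy}$ successively for all pairs $x<y$, in a fixed order. At each stage the remaining matrices are described by a partition of $\{x:p_x>0\}$ into clusters, initially singletons. Within a cluster the patterns are disjoint and the vectors $\xi_x$ are equal.

To see this, consider the next pair $x,y$. The entry $Q_{xy}$ is already determined if $p_xp_y=0$, if $x$ and $y$ share a cluster, or if their clusters contain intersecting patterns. Otherwise the maximum forces $\xi_x=\xi_y$, and the two clusters merge. This is feasible, because distinct clusters can be given orthonormal vectors.

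At the end, any two clusters contain intersecting patterns. A single matrix $Q^\sharp$ remains, with one rank-one block for each cluster $C$. Direct computation gives
$$d\,\big(\mathcal V(Q^\sharp)-\mathcal V_*\big)=\sum_x(p_x-p)^2+2\sum_C\mathbb E_J\Big[\sum_{x\in C\cap J}p_x-\Big(\sum_{x\in C\cap J}p_x^2\Big)^{1/2}\Big].$$

An index with $p_x<p/2$ contributes at least $p^2/4$. A cluster contains at most $2/p$ other indices, since $\sum_{x\in C}p_x\le1$. If it contains two such indices, its second term is at least $2p^2(2-\sqrt2)p/2\ge p^3/2$. So a cluster with $|C|\ge2$ contributes at least
$$\frac{p^3}2\max\Big(1,|C|-\frac2p\Big)\ge\frac{p^4}5|C|.$$
If $N_1$ denotes the number of singleton clusters, it follows that
$$\mathcal V(Q^\sharp)-\mathcal V_*\ge\frac{p^4}5\Big(1-\frac{N_1}d\Big).\tag{B.4}$$

**Counting singletons.** The patterns of singletons intersect pairwise.

First let $d\ge2^n$ and take $p=\frac12$. Let $N_\sigma$ be the number of indices with pattern $\sigma$. Summing over the $2^{n-1}$ complementary pairs,
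$$\mathbb EN_1\le\frac d2+\frac12\sum_{\{\sigma,\sigma^c\}}\mathbb E|N_\sigma-N_{\sigma^c}|\le\frac d2+2^{n-2}\sqrt{\frac{2d}{2^n}}\le\frac{6d}7.$$
Thus the mean of the right-hand side of (B.4) is at least $1/560$.

Now let $\log d\ge\alpha n$. Choose $p=p(\alpha)\le1/40$ so small that, for every $n$, at most $e^{\alpha n/2}$ patterns have size at most $2pn$, and each of them has probability at least $e^{-\alpha n/2}$. Each such pattern has $\mathbb EN_\sigma\ge e^{\alpha n/2}$. By the Chernoff bound, with probability tending to one as $n\to\infty$, they all satisfy $N_\sigma\le2\,\mathbb EN_\sigma$.

By the Erdős–Ko–Rado theorem, an intersecting family contains at most a fraction $k/n$ of the $k$-subsets of an $n$-set, for $k\le n/2$. On the event above, at most $4pd$ singletons therefore have patterns of size at most $2pn$. The expected fraction of indices with larger patterns tends to zero. So $\mathbb EN_1\le d/2$ for $n\ge n_0(\alpha)$, and (B.4) applies. For $n<n_0(\alpha)$ it suffices that $\mathbb E(p_x-p)^2=p(1-p)/n$.

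**Breaking ties.** We use an elementary claim. Let $f_s$ be finitely many continuous functions on compact sets $\mathcal K_s$, and let $\ell_1,\dots,\ell_k$ be linear. Suppose that successive minimization of $f_s,\ell_1,\dots,\ell_k$ ends inside an open set $U_s$. Then there are arbitrarily small linear $\ell$ such that $\operatorname{argmin}_{\mathcal K_s}(f_s+\ell)\subset U_s$ for all $s$.

For $k=0$ take $\ell=0$. For the induction step, apply the claim to $\ell_1$ on the sets $\operatorname{argmin}f_s$, which gives some $\ell'$. As $\epsilon\downarrow0$, minimizers of $f_s+\epsilon(\ell_1+\ell')$ accumulate only at minimizers of $\ell_1+\ell'$ on $\operatorname{argmin}f_s$. So $\ell=\epsilon(\ell_1+\ell')$ works for small $\epsilon$.

Now let $s$ range over all possible samples. Take $f_s=\mathcal V_n$, take $\mathcal K_s=\{Q\succeq0:\operatorname{tr}Q\le2\}$, and let $U_s$ be a small neighbourhood of $Q^\sharp$. We obtain $\ell=\langle H,\cdot\rangle$ with $H$ Hermitian and arbitrarily small. With $C=(I+H)^{-1/2}$ and $Q'=CQC$, (F1) gives
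$$\mathsf d^2(Q,CSC)=\mathsf d^2(Q',S)+\langle H,Q'\rangle+\operatorname{tr}(CSC-S).$$
By Lemma A.1, every empirical barycenter $Q$ of the data $CS_iC$ has $Q'\in\mathcal K_s$ when $H$ is small. Hence $Q'\in U_s$.

By compactness, this remains true for the positive definite data $CS_iC+\eta I$ when $\eta>0$ is small. Their empirical barycenter is unique by (F3). A final rescaling by a factor close to one restores $\operatorname{tr}S\le1$. These modifications change $\mathcal V$ on bounded sets, and $\mathcal V_*$, by arbitrarily little. The theorem follows. ∎

## Appendix C. Proofs for Wasserstein barycenters

### C.1. Upper bound in Theorem 3.1

The estimator $\delta_0$ gives the bound $1$.

A subset of $\mathbb R^d$ can be split into at most $9^d$ pieces of half its diameter. So the unit ball has nested Borel partitions $\mathcal A_k$, $k\ge0$, into at most $9^{dk}$ cells of diameter at most $2^{1-k}$. Fix $J$ with $2^J\ge4\sqrt n$, and pick one point in each cell of $\mathcal A_J$. Let $\mathcal M$ be the simplex of probability measures on these points.

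The loss $W_2^2(\cdot,\nu)$ is $4$-Lipschitz for $W_1$ on the ball. Hence $\min_{\mathcal M}\mathcal V\le\mathcal V_*+2/\sqrt n$.

Let $H_k(\mu)$ be the Shannon entropy of the masses that $\mu$ gives to the cells of $\mathcal A_k$. Let $\|\mu-\mu'\|_{(k)}$ be the $\ell_1$ distance between two such vectors of masses. Put
$$H=\sum_{k=1}^J2^{-k}H_k\in[0,\,2d\log9],\qquad\|\cdot\|_\star^2=\sum_{k=1}^J2^{-k}\|\cdot\|_{(k)}^2.$$
By Pinsker's inequality, $-H$ is $1$-strongly convex for $\|\cdot\|_\star$.

Couple $\mu,\mu'\in\mathcal M$ by matching mass within cells, from the finest partition to the coarsest. The mass still unmatched after level $k$ is $\frac12\|\mu-\mu'\|_{(k)}$. Therefore
$$W_1(\mu,\mu')\le\sum_{k=1}^J2^{1-k}\|\mu-\mu'\|_{(k)}\le2\|\mu-\mu'\|_\star.$$
The loss is thus convex and $8$-Lipschitz for $\|\cdot\|_\star$.

Let $\widehat\mu$ minimize $\mathcal V_n-\lambda H$ on $\mathcal M$, and let $\widehat\mu'$ be the minimizer after one observation is replaced. Strong convexity gives $\lambda\|\widehat\mu-\widehat\mu'\|_\star^2\le\frac{16}n\|\widehat\mu-\widehat\mu'\|_\star$. So every loss changes by at most $128/(\lambda n)$. Exchanging a fresh observation with each $\nu_i$ in turn, we get
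$$\mathbb E\,\mathcal V(\widehat\mu)\le\mathbb E\,\mathcal V_n(\widehat\mu)+\frac{128}{\lambda n}\le\mathcal V_*+\frac2{\sqrt n}+2\lambda d\log9+\frac{128}{\lambda n}.$$
Take $\lambda=5/\sqrt{nd}$. ∎

### C.2. Lower bound in Theorem 3.1

Let $h_\nu(x)=\max_{y\in\operatorname{supp}\nu}\langle x,y\rangle$ and $\Phi(x)=2\,\mathbb Eh_\nu(x)-|x|^2$. Then
$$\mathcal V(\mu)\ge\mathbb E\int|y|^2d\nu-\int\Phi\,d\mu.\tag{C.1}$$
Equality holds if, for each $\nu$, some coupling of $\mu$ and $\nu$ sends every $x$ to a maximizing $y$.

**The case $d\ge3$.** We hide a permutation in the law. Let $m=\lfloor(d-1)/2\rfloor$. Greedy selection from $\{\pm m^{-1/2}\}^m$ gives a set $\mathcal C$ of $N\ge e^{m/8}$ unit vectors with pairwise inner products at most $\frac12$. In particular $N\ge2$. We work in the ball of radius $2$ of $\mathbb R^m\times\mathbb R^m\times\mathbb R$, which changes only the constant.

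Fix $\eta=1/16$, $\kappa=2^{-11}$, $\beta=(1-\kappa)/3$ and $0<\delta\le\frac12$. For a permutation $\pi$ of $\mathcal C$, define $\mathbb P_\pi$ as follows.

- With probability $\beta$ each, $\nu$ is uniform on $\{(e,0,0):e\in\mathcal C\}$, on $\{(0,e,0):e\in\mathcal C\}$, or on $\{(0,0,\pm1)\}$.
- With probability $\kappa$, $\nu$ is uniform on the $2N$ points $(e,0,\epsilon p_e)$ and $(0,e,\epsilon q_e)$, $e\in\mathcal C$.

In this fourth type, $\epsilon$ is a uniform sign, and the pairs $(p_e,q_{\pi(e)})$ are i.i.d. and independent of $\epsilon$. Each pair equals $(0,3\eta)$ or $(2\eta,\eta)$ with probability $\frac{1+\delta}4$ each, and $(0,\eta)$ or $(2\eta,3\eta)$ with probability $\frac{1-\delta}4$ each.

*Step 1: bounding $\Phi$.* Let $g$ be the mean of $h_\nu$ over the fourth type. It is $2$-Lipschitz. Fix $a=\beta(e,e',s)$ with $e,e'\in\mathcal C$ and $s=\pm1$.

The two largest values of $\langle a,y\rangle$ on $\operatorname{supp}\nu$ are $\beta(1+s\epsilon p_e)$ and $\beta(1+s\epsilon q_{e'})$. They differ by at least $\beta\eta>1/64$. Since $\operatorname{supp}\nu$ has diameter at most $4$, the maximizing $y$ is the same for all $x$ with $|x-a|\le4\kappa$. By the symmetry of $\epsilon$, each of the two candidates wins with probability $\frac12$. On this ball we thus have $g(x)=\langle x,z\rangle$, where
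$$z=\Big(\frac e2,\frac{e'}2,s\tau\Big),\qquad\tau=\frac12\mathbb E|p_e-q_{e'}|=\frac\eta4\big(3+\delta\,\mathbf 1\{e'=\pi(e)\}\big).$$

For $x=(u,v,t)$, let $e(x)$, $e'(x)$ and $s(x)$ maximize $\langle u,e\rangle$, $\langle v,e'\rangle$ and $ts$, with ties broken by a fixed rule. For the corresponding $a$ and $z$,
$$\Phi(x)=|a|^2-|x-a|^2+2\kappa g(x)\le|a+\kappa z|^2=2\Big(\beta+\frac\kappa2\Big)^2+(\beta+\kappa\tau)^2.$$
If $|x-a|\le4\kappa$, the inequality follows by completing the square. Otherwise it follows from $g(x)\le\langle a,z\rangle+2|x-a|$.

*Step 2: the barycenter.* Let $\mu_\pi$ be uniform on the $2N$ points $a+\kappa z$ with $e'=\pi(e)$. By Step 1, these points maximize $\Phi$.

Moreover, $\mu_\pi$ attains equality in (C.1). This is clear for the first three types. For the fourth, the two points with a given $e$ and $s=\pm1$ have maximizers $(e,0,\epsilon p_e)$ and $(0,\pi(e),\epsilon q_{\pi(e)})$, in some order. So $\mu_\pi$ is a barycenter, and for every $\mu$,
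$$\mathcal V(\mu)-\mathcal V_*\ge\tfrac12\beta\kappa\eta\,\delta\;\mu\{x:e'(x)\ne\pi(e(x))\}.\tag{C.2}$$

*Step 3: testing.* Reveal the type and all labels of each observation. Draw $x$ from the estimator, and put $(E,E')=(e(x),e'(x))$. Let $P_\pi$ be the resulting law, and let $\varrho$ be the probability that $E'=\pi(E)$ when $\pi$ is uniform.

For $e,f\in\mathcal C$, let $\pi'$ be obtained from $\pi$ by exchanging its values at $e$ and $f$. The likelihood ratio $\Lambda$ of one observation under $\pi$ against $\pi'$ involves only two pairs of labels. So $|\Lambda-1|\le16\delta$, and $\mathbb E_{\pi'}\Lambda^3\le1+3000\delta^2$. Hölder's inequality gives
$$P_\pi\big(E=e,E'=\pi(e)\big)^{3/2}\le\exp(1500n\delta^2)\,P_{\pi'}\big(E=e,E'=\pi'(f)\big).$$

Sum over $e$ and $f$, and average over $\pi$. Since $\pi'$ is also uniform, the probabilities on the right sum to one. By Jensen's inequality, the left-hand side is at least $\sqrt N\varrho^{3/2}$. Choosing $\delta^2=\min\big(\frac14,\frac{\log N}{6000n}\big)$ gives $\varrho\le N^{-1/6}\le2^{-1/6}$. As $\log N\ge d/32$, the bound follows from (C.2).

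**The case $d=2$.** Take unit vectors with $y_1+y_2+y_3=0$. Let $\nu=\frac12(\delta_{y_k}+\delta_{-y_k})$ with probability $p_k$, where $p=(\frac13\pm\delta,\frac13\mp\delta,\frac13)$ and $\delta\le\frac16$.

For any $x$, the signs of the numbers $\langle x,y_k\rangle$ can be chosen not all equal. Let $j=j(x)$ be the odd one out, and let $k,l$ be the other two indices. Then
$$\Phi(x)\le|p_jy_j-p_ky_k-p_ly_l|^2=\sum_ip_i^2+\sum_{i<i'}p_ip_{i'}-2p_kp_l.$$
The largest of these three bounds equals $\max\Phi$, and every measure $\frac12(\delta_x+\delta_{-x})$ attains equality in (C.1). So the excess variance of $\mu$ is at least $\frac\delta3\mu\{j\ne1\}$ under the first law, and at least $\frac\delta3\mu\{j\ne2\}$ under the second. For $\delta=c/\sqrt n$, the two sample laws are within total variation distance $\frac12$. This gives the bound. ∎

### C.3. Proof of Theorem 3.2

We use the following theorem of Grolmusz (2000), in the form stated by Dvir and Gopi (2016, Section 2). For large $m$ and $K=\lfloor\exp(c\log^2m/\log\log m)\rfloor$, there are $u_s,v_s\in\mathbb Z_6^m$, $s\le K$, such that
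$$\langle u_s,v_s\rangle=0,\qquad\langle u_s,v_t\rangle\in\{1,3,4\}\quad\text{for }s\ne t.$$
In particular, the $u_s$ are distinct. Put $n=\lfloor K/4\rfloor$, $L=\lceil\log_2(2n)\rceil$ and $d=6m(L+1)$. Then $d\le m^2$ for large $m$, so $n$ has the stated size.

**The law.** A *table* has $6m$ cells $k=(j,a)$, with $j\le m$ and $a\in\mathbb Z_6$. Each cell holds $L$ bits and one element of $\mathbb Z_3$, called its trit. Writing all entries as numbers in $\{0,1,2\}/(2\sqrt d)$ makes a table a point of the unit ball of $\mathbb R^d$. Let $U$ be the uniform law on tables.

The index $s$ *reads* the cells $A_s=\{(j,u_s(j)):j\le m\}$. Let $\nu^s$ be the law of a uniform table whose cells outside $A_s$ are set to zero. Let $\mathbb P$ be uniform on $\{\nu^s:s\le K\}$, and let $I$ be the set of sampled indices.

**A table that looks uniform only to the sample.** Draw independent uniform $b^l\in\mathbb Z_2^m$ and $\omega_l\in\mathbb Z_2$ for $l\le L$. Put
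$$w_t=\sum_{l\le L}(-1)^{\omega_l+\langle b^l,v_t\rangle}\in\mathbb Z_3.$$
Draw $r\in\mathbb Z_3^m$ uniformly subject to $\sum_jr_j=\sum_{t\in I}w_t$. Fill cell $(j,a)$ with the bits $(b_j^l+a\omega_l)_{l\le L}$ and the trit $r_j-a\sum_{t\in I}w_tv_t(j)$. Call the law of this table $\Lambda_0$.

The index $s$ reads the bit vectors $z^l=b^l+\omega_lu_s$, which are uniform and independent of $\omega$. Given $(z,\omega)$, the trits it reads are uniform subject to having the sum
$$\theta=\sum_{t\in I}w_t\big(1-\langle u_s,v_t\rangle\big).$$
There are three kinds of terms.

- If $\langle u_s,v_t\rangle\in\{1,4\}$, the term vanishes modulo $3$.
- If $\langle u_s,v_t\rangle=3$, it equals $\sum_l(-1)^{\langle z^l,v_t\rangle}$, which depends only on $z$.
- If $t=s$, it equals $\sum_l(-1)^{\omega_l+\langle z^l,v_s\rangle}$. Given $z$, this is a sum of $L$ independent signs, and its nontrivial Fourier coefficients on $\mathbb Z_3$ equal $(-\frac12)^L$.

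For $s\notin I$, the marginal of $\Lambda_0$ on $A_s$ is therefore carried by a set of uniform measure $\frac13$. For $s\in I$, it has a density $1+\psi_s$ with $|\psi_s|\le2^{1-L}\le1/n$, and $\psi_s$ has mean zero in each single trit of $A_s$. Define the probability law
$$\Lambda=\tfrac12\Lambda_0+\tfrac12\Big(1-\sum_{t\in I}\psi_t\Big)U.$$
If $t\ne s$, then $A_t\not\subset A_s$, so $\psi_tU$ has zero marginal on $A_s$. Consequently the marginal of $\Lambda$ on $A_s$ is exactly uniform for $s\in I$. For $s\notin I$, it is at total variation distance at least $\frac13$ from uniform. Each single cell is uniform under $\Lambda$, because $m\ge2$.

**The empirical barycenter.** Let $p_k$ be the probability that an observation reads cell $k$, and let $\widehat p_k$ be the corresponding sample frequency. Let $\sigma^2$ be the second moment of a uniform cell.

If cell $k$ has second moment $a_k^2$ under $\mu$, it contributes at least $p_k(a_k-\sigma)^2+(1-p_k)a_k^2\ge p_k(1-p_k)\sigma^2$ to $\mathcal V(\mu)$. Equality holds for the law of $(p_kY_k)_k$ with $Y\sim U$. Hence
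$$\mathcal V_*=\sigma^2\sum_kp_k(1-p_k),\qquad\text{and likewise}\qquad\min\mathcal V_n=\sigma^2\sum_k\widehat p_k(1-\widehat p_k).$$

Let $\mu_n$ be the law of $(\widehat p_kX_k)_k$ with $X\sim\Lambda$. Expanding the squares gives
$$W_2^2(\mu_n,\nu^s)=\sigma^2\sum_k\big(\widehat p_k-\mathbf 1\{k\in A_s\}\big)^2+\min\sum_{k\in A_s}\widehat p_k\,\mathbb E|X_k-Y_k|^2,$$
where the minimum is over couplings of $X\sim\Lambda$ and $Y\sim U$. The second term vanishes for $s\in I$, so $\mu_n$ minimizes $\mathcal V_n$. The average of the first term over all $s$ is at least $\mathcal V_*$. For $s\notin I$, the second term is at least $\min_{k\in A_s}\widehat p_k/(12d)$.

It remains to bound this minimum for a fresh index $s$. Fix $j$. Among any $n+1$ symbols from $\mathbb Z_6$, at most $6(\frac n{48m}+1)$ occur fewer than $\frac n{48m}$ times among the other $n$. By exchangeability and a union bound over $j$,
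$$\Pr\Big(\min_{k\in A_s}\widehat p_k<\frac1{48m}\Big)\le\frac18+\frac{6m}{n+1}\le\frac14$$
for large $m$. Also $\Pr(s\in I)\le\frac14$. Therefore
$$\mathbb E\,\mathcal V(\mu_n)-\mathcal V_*\ge\frac12\cdot\frac1{48m}\cdot\frac1{12d}\ge\frac1{d^2}$$
for large $m$, since $d/m\to\infty$. ∎
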